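\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\vbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\title{Theta functions and the composition algebra at $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

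\begin{abstract}
Counting the flags of a given type in the representations of a quiver defines an element of the composition algebra. For a Dynkin quiver, the classes of these elements modulo $q$ form a multiplicative basis.

For every acyclic quiver we use quantum theta functions to construct a basis with positive structure constants in which each flag count reduces modulo $q$ to a single basis element. Hence the composition algebra at $q=0$ maps onto a monoid algebra. The monoid distinguishes flag types which the composition monoid identifies, for example a plane curve from a point. In the Dynkin case it is the generic extension monoid and the map is an isomorphism. We do not prove injectivity in general.
\end{abstract}
\maketitle

Let $Q$ be an acyclic quiver. The composition algebra of $Q$ is spanned by the functions $u_w$ which send a representation over a finite field to its number of flags of type $w$. By Ringel \cite{Ri} and Green \cite{Gr} it is a twisted form of the positive half of a quantum group. It can be specialised at $q=0$, and the specialisation $\cC_0(Q)$ records congruences between flag counts.

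Reineke \cite{Re1,Re2} compared $\cC_0(Q)$ with the composition monoid. Its elements are the varieties $\mathcal A_w$ of representations having a flag of type $w$. Wolf \cite{W} used reflection functors on flags to prove that $\cC_0(Q)$ is the algebra of this monoid if $Q$ is Dynkin. For the Kronecker quiver \cite{Hu} and the other extended Dynkin quivers \cite{W2} the composition monoid is too small. The reason is that $\mathcal A_w$ only remembers where the flag variety is non-empty. For a wild quiver the flag variety of a general representation can be of general type, and $\mathcal A_w$ does not tell it from a point.

We construct, for all acyclic quivers, a monoid which does see such varieties. Theorem \ref{main} gives a basis $\cB$ of the composition algebra, with structure constants in $\N[q]$, such that
\[
u_w\in b(w)+q\sum_{b\in\cB}\N[q]\,b
\]
for a single $b(w)\in\cB$. The elements $b(w)$ form a monoid $\cN(Q)$ under multiplication modulo $q$, and $\cC_0(Q)$ maps onto $\Q\cN(Q)$. The types satisfying a set of linear inequalities, which make the canonical bundle nef, give pairwise distinct elements of $\cN(Q)$.

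The natural aim is to show that $\cC_0(Q)\cong\Q\cN(Q)$ for every acyclic quiver. We fall short of this. We show that it is equivalent to $\cN(Q)=\cB$, and we prove this equality for Dynkin quivers.

The basis is dual to a basis of the theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, in the quantum version of Davison and Mandel \cite{DM}, whose positivity theorem is our main input. The link to flags is Feigin's homomorphism, see \cite{Be,BR}. That theta functions give bases for coordinate rings of unipotent groups is an idea of \cite{GHKK}. We give a direct construction because we need positivity for all words, reduced or not. The step which produces the monoid is to normalise each basis element by its value on the semisimple representation.

\section{Geometric setup}

Number the vertices $1,\dots,n$ so that every arrow goes from a larger to a smaller vertex. Let $S_i$ be the simple representations, $\alpha_i$ their dimension vectors and $\langle-,-\rangle$ the Euler form. For $i\ne j$ let $m_{ij}$ be the number of arrows between $i$ and $j$. We call $i$ and $j$ neighbours if $m_{ij}>0$. Put $\|d\|=\sum d_i$.

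We multiply functions on representations over a finite field by
\[
(xy)(M)=\sum_{U\subset M}x(U)\,y(M/U).
\]
This is opposite to the convention of \cite{W}. Let $\cC=\bigoplus\cC_d$ be the generic composition algebra over $\Q(v)$, where $v^2=q$. Write $u_i^{(r)}$ for the characteristic function of $S_i^r$. Let $A=\Q[q]_{(q)}$, and let $\cC_A$ be the $A$-subalgebra generated by the $u_i=u_i^{(1)}$. It contains all $u_i^{(r)}$, and $\cC_0(Q)=\cC_A/q\cC_A$.

Twist the product by $x\circ y=v^{-\langle d,e\rangle}xy$ for $x\in\cC_d$, $y\in\cC_e$. Then $\cC$ becomes Lusztig's algebra $\mathbf f$, with divided powers $u_i^{(r)}$, by \cite{Ri,Gr}. By \cite[33.1.3]{Lu} it is defined by the relations
\begin{equation}\label{serre}
\sum_{r+s=m_{ij}+1}(-1)^r\,u_i^{(r)}\circ u_j\circ u_i^{(s)}=0\qquad(i\ne j).
\end{equation}
The symbols $[r]!$ and $\vbinom rs$ denote the symmetric quantum factorials and binomials in $v$.

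Fix $\nu\ge1$. The integers $1,\dots,n\nu$ are called slots. They fall into $\nu$ consecutive blocks of length $n$. The vertex $i(a)$ of a slot $a$ is given by $i(a)\equiv a \bmod n$, and we write $\alpha_a=\alpha_{i(a)}$. Let $L=\Z^{n\nu}$, with basis $e_a$. For $w,w'\in L$ put
\[
|w|=\sum_a w_a\alpha_a,\qquad
\chi(w,w')=\sum_{a<b}w_aw'_b\langle\alpha_a,\alpha_b\rangle,\qquad
\omega(w,w')=\chi(w,w')-\chi(w',w).
\]

A \emph{type} is an element $w\in\N^{n\nu}$, and $|w|$ is its weight. Let $\Fl_w(M)$ be the variety of flags of subrepresentations $0=U^0\subset\dots\subset U^{n\nu}=M$ with $U^a/U^{a-1}\cong S_{i(a)}^{w_a}$. Every representation has exactly one flag whose factors are sums of copies of $S_1,\dots,S_n$, in this order. Hence the $\Fl_w(M)$ are exactly the flag varieties of \cite{W} with $\nu$ steps. Put
\[
u_w=u_{i(1)}^{(w_1)}\cdots u_{i(n\nu)}^{(w_{n\nu})},\qquad E_w=v^{-\chi(w,w)}u_w.
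\]
Then $u_w(M)=\#\Fl_w(M)$, and $E_w$ is the same monomial formed with the product $\circ$. If $\nu\ge\|d\|$, every word of weight $d$ in the vertices comes from a type, by using one block for each letter.

For $a\le n(\nu-1)$ put $y_a=e_{a+n}-e_a$ and $\mu_a=\omega(-,y_a)$. The definitions give
\begin{equation}\label{mu}
\mu_a(w)=w_a+w_{a+n}-\sum_{a<b<a+n}m_{i(a)i(b)}w_b .
\end{equation}
These linear forms are triangular, and so linearly independent.

\begin{definition}
A type $w\in\N^{n\nu}$ is \emph{nef} if $\mu_a(w)\le0$ for all $a\le n(\nu-1)$.
\end{definition}

\begin{remark}
The variety of pairs consisting of a point of $\Rep(|w|)$ and a flag of type $w$ is smooth \cite[\S4]{W}. Let $G_a$ be the bundle $(U^a/U^{a-1})_{i(a)}$ on it. The relative tangent complex over $\Rep(|w|)$ has class $\sum_{a<b}\langle\alpha_a,\alpha_b\rangle[G_a^*\otimes G_b]$. So the relative canonical bundle is $\bigotimes_a(\det U^a_{i(a)})^{\mu_a(w)}$. It is globally generated if $w$ is nef.
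\end{remark}

Consider the quantum torus with basis $z^w$, $w\in L$, and product $z^wz^{w'}=v^{\omega(w,w')}z^{w+w'}$. For a linear form $f$ on $\cC_d$ define
\[
\Phi(f)=\sum_{|w|=d}f(E_w)\,z^w,
\]
the sum running over types. The map $\Phi$ is injective if $\nu\ge\|d\|$. For a representation $M$ over a finite field $k$ put $X_M=\sum_wE_w(M)z^w$, where $v=\sqrt{|k|}$. In particular
\[
x_i:=X_{S_i}=\sum_{i(a)=i}z^{e_a}.
\]
The next lemma is a special case of the multiplication formula of \cite{BR}.

\begin{lemma}\label{sum}
If $\Ext^1(M,N)=0$, then $X_{M\oplus N}=X_MX_N$.
\end{lemma}
\begin{proof}
As in \cite[\S4]{W}, regard chains of representations as modules over an algebra $\Lambda$, and let $\mathbf N$ be the constant chain. Let $\mathbf U$ and $\mathbf U'$ be flags in $M$ and $N$ of types $w$ and $w'$. The flags in $M\oplus N$ which project to $\mathbf U$ and meet $N$ in $\mathbf U'$ are parametrised by $\Hom_\Lambda(\mathbf U,\mathbf N/\mathbf U')$.

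The module $\mathbf U$ has projective dimension at most one, and $\mathbf N$ has injective dimension at most one. Hence $\Ext^2_\Lambda(\mathbf U,\mathbf N/\mathbf U')=0$, and $\Ext^1_\Lambda(\mathbf U,\mathbf N/\mathbf U')$ is a quotient of $\Ext^1(M,N)=0$. So the dimension of the parameter space is the Euler form $\sum_a\langle U^a,U'^{\,a+1}/U'^{\,a}\rangle=\chi(w,w')$. The lemma follows from
\[
2\chi(w,w')+\chi(w,w)+\chi(w',w')-\chi(w+w',w+w')=\omega(w,w').\qedhere
\]
\end{proof}

\section{Theta functions}

Let $P=\sum_a\N y_a$. We complete the quantum torus by allowing series supported in finitely many translates of $P$. Write $[F]_w$ for the coefficient of $z^w$ in $F$.

The data $(L,\omega,(y_a))$ determine a consistent quantum scattering diagram in $L_{\mathbb R}$, see \cite{GHKK,DM}. Each wall lies in a hyperplane $\omega(-,y)=0$ with $0\ne y\in P$. Crossing it gives an algebra automorphism $z^w\mapsto z^w+\sum_{k>0}c_kz^{w+ky}$, where the $c_k$ depend on $w$ only through $\omega(w,y)$. Up to any given order in $P$, only finitely many walls matter. A point is general if it lies on none of these hyperplanes.

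The cone $C=\{\mu_a<0\text{ for all }a\}$ meets no wall. For general $x$, let $F\mapsto F_x$ be the composite of the automorphisms along a path from $C$ to $x$. It does not depend on the path. We use the following results of \cite{DM}, which are proved for $v=1$ in \cite{GHKK}.

\begin{enumerate}
\item[(S1)] For each $g\in L$ there is a theta function $\vartheta_g=z^g+\sum_{0\ne y\in P}c_yz^{g+y}$. For general $x$, all coefficients of $(\vartheta_g)_x$ lie in $\N[v^{\pm1}]$ and are invariant under $v\mapsto v^{-1}$. If $x$ is sufficiently close to $h\in L$, then $[(\vartheta_g)_x]_h=\delta_{gh}$.

\item[(S2)] The cone $C$ is a cluster chamber. Let $D=\{\omega(-,c)<0\text{ for all }c\in\Gamma\}$ be a cluster chamber, with $\Gamma$ a basis of $\Z P$, and let $c\in\Gamma\cap P$. Across the facet given by $c$ lies the cluster chamber given by $-c$ and the vectors $c'+\max(0,-\omega(c',c))\,c$ for $c'\in\Gamma\setminus\{c\}$. Crossing back into $D$ sends
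\[
z^w\mapsto\sum_{k=0}^{\mu}\vbinom{\mu}{k}z^{w+kc}\qquad\text{if }\mu=\omega(w,c)\ge0 .
\]
If $g\in\overline D$ and $x\in D$, then $(\vartheta_g)_x=z^g$.

\item[(S3)] The diagram is pulled back from the space with coordinates $\mu_a$. For a set $J$ of indices, the walls with $y\in\sum_{a\in J}\N y_a$ form the diagram of $(y_a)_{a\in J}$. If this family consists of two $\omega$-orthogonal parts, its diagram is the union of the diagrams of the parts.
\end{enumerate}

Statement (S3) is a consequence of the uniqueness of the consistent diagram. By (S1), every series $F$ has a unique expansion
\begin{equation}\label{expand}
F=\sum_h c_h\vartheta_h,\qquad c_h=[F_x]_h\quad\text{for general $x$ close to $h$}.
\end{equation}
In particular, a product of theta functions is a combination of theta functions with coefficients in $\N[v^{\pm1}]$.

\begin{lemma}\label{xi}
We have $x_i=\vartheta_{e_i}$.
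\end{lemma}
\begin{proof}
We may assume $\nu\ge2$. Starting from $C$, cross the facets given by the $y_a$ with $i(a)=i$, in decreasing order of $a$. For a slot $b$ with $i(b)\ne i$ put $m=m_{i,i(b)}$, and let $b'$ be the slot with vertex $i$ between $b$ and $b+n$. We claim that at each stage $\Gamma$ consists of the following vectors, one for each $b\le n(\nu-1)$:
\begin{itemize}
\item if $i(b)=i$, the vector $-y_b$ if $y_b$ has been crossed, and $y_b$ otherwise;
\item if $i(b)\ne i$, the vector $y_b+my_{b'}$ if $y_{b'}$ has been crossed, and $y_b$ otherwise.
\end{itemize}
Suppose that $y_a$ is to be crossed next. By \eqref{mu} we have $\mu_a(y_{a\pm n})=\mp1$. Also $\mu_a(y_b)=-m$ if $b'=a$, and $\mu_a(y_b)=m$ if $b'=a+n$. All other $\mu_a(y_b)$ vanish. So $\mu_a$ can be negative on $\Gamma$ only at the $y_b$ with $b'=a$. The claim follows from (S2) by induction.

Crossing $y_a$ backwards sends $z^{e_a}$ to $z^{e_a}+z^{e_{a+n}}$ and fixes $z^{e_b}$ for $b<a$. Hence $x_i$ becomes $z^{e_i}$ in the last chamber. Now $\mu_b(e_i)$ equals $-m$ for $b<i$, equals $1$ for $b=i$, and vanishes for $b>i$. Therefore $\omega(e_i,c)\le0$ for all $c$ in the last set $\Gamma$. So $e_i$ lies in the closure of the last chamber, and (S2) applies.
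\end{proof}

We call $\vartheta_g$ \emph{polynomial} if all its exponents are types. They all have weight $|g|$, so there are finitely many. Let $\Theta_d$ be the set of $g$ of weight $d$ with $\vartheta_g$ polynomial. If a combination of theta functions with coefficients in $\N[v^{\pm1}]$ involves only types, then by positivity every theta function occurring in it is polynomial.

\section{A positive basis}

\begin{lemma}\label{functional}
Let $\nu\ge\|d\|$ and $g\in\Theta_d$. Then $\vartheta_g=\Phi(f)$ for a linear form $f$ on $\cC_d$.
\end{lemma}
\begin{proof}
Put $F=\vartheta_g$. Consider a line $w+\Z y_a$. The form $\mu_a$ has a constant value $\mu$ on it. Suppose $\mu>0$, and take a general $x$ in the chamber across the facet $\mu_a=0$ of $C$. By (S2),
\begin{equation}\label{divide}
\sum_k[F]_{w+ky_a}t^k=\Bigl(\sum_k[F_x]_{w+ky_a}t^k\Bigr)\Bigl(\sum_k\vbinom\mu kt^k\Bigr).
\end{equation}
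The left side is a finite sum. By positivity, so is the first factor on the right.

Think of a type $w$ as a word with $w_a$ letters $i(a)$ in the slot $a$. Suppose that no neighbour of $i(a)$ stands between the slots $a$ and $a+n$. Then $\mu=w_a+w_{a+n}$, and the line contains exactly $\mu+1$ types. So the first factor in \eqref{divide} has at most one term. It follows that $[F]_w\prod_b[w_b]!$ does not change if we move the letters of the slot $a+n$ into the slot $a$.

Such a move also preserves the class of the word modulo commutation of distinct non-neighbouring letters. When no move is left, each letter stands in the first slot of its vertex that comes after all neighbouring letters preceding it. By induction these positions depend only on the class of the word. Hence $[F]_w\prod_b[w_b]!$ depends only on this class. It defines a linear form $f$ on the degree $d$ part of the free algebra on the $u_i$, which takes the value $[F]_w$ on the divided power monomial of type $w$.

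It remains to show that $f$ kills the product of a word, a relation \eqref{serre} and a second word. Give each letter of the two words its own block, and leave two blocks in between. This is possible because $\nu\ge\|d\|$. The terms of the product are then the types on a line $w+\Z y_a$, where $i(a)=i$, $w_a+w_{a+n}=m_{ij}+1$, and a single letter $j$ stands between the two slots. Here $\mu=1$. Setting $t=-1$ in \eqref{divide} gives the claim.
\end{proof}

\begin{proposition}\label{basis}
Let $\nu\ge\|d\|$. There is a basis $(\beta_g)_{g\in\Theta_d}$ of $\cC_d$ such that
\begin{equation}\label{Ew}
E_w=\sum_{g\in\Theta_d}[\vartheta_g]_w\,\beta_g
\end{equation}
for all types $w$ of weight $d$. Every $\vartheta_g$ with $g\in\Theta_d$ occurs in $x_1^{d_1}\cdots x_n^{d_n}$.
\end{proposition}
\begin{proof}
By Lemma \ref{xi}, each product $x_{j_1}\cdots x_{j_r}$ of weight $d$ is a positive combination of theta functions, and these are polynomial. Let $w$ be a type with entries $0$ and $1$. The coefficient of $z^w$ in the product is
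\[
v^{\sum_{k<l}\langle\alpha_{j_k},\alpha_{j_l}\rangle}\sum_\sigma\ \prod_{k<l,\ \sigma(k)>\sigma(l)}v^{-\langle\alpha_{j_k},\alpha_{j_l}\rangle-\langle\alpha_{j_l},\alpha_{j_k}\rangle},
\]
where $\sigma$ runs over the bijections from $\{1,\dots,r\}$ to the occupied slots with $i(\sigma(k))=j_k$. Up to rescaling rows and inverting $v$, these coefficients form the matrix of the bilinear form \cite[1.2.3]{Lu} on words. Its rank is $\dim\cC_d$, by the definition of $\mathbf f$.

Together with Lemma \ref{functional}, this shows that the products span the image of $\Phi$ and that the $\vartheta_g$, $g\in\Theta_d$, are a basis of this image. Let $(\beta_g)$ be the dual basis. Since the products span, each $\vartheta_g$ occurs in one of them. Its coefficient remains non-zero at $v=1$, where the order of the factors does not matter.
\end{proof}

\begin{lemma}\label{stable}
The basis $(\beta_g)$ does not depend on $\nu\ge\|d\|$. If $w$ is a nef type with any number of blocks, then $E_w=\beta_w$, where $w$ is extended by zeros if necessary.
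\end{lemma}
\begin{proof}
Let $\nu'\le\nu$ and $g\in\Theta_d$. Suppose that an exponent $g+\sum k_ay_a$ of $\vartheta_g$ is supported in the first $\nu'$ blocks. For $a>n(\nu'-1)$, the sum of its entries in the slots $a+n,a+2n,\dots$ is $k_a+g_{a+n}+g_{a+2n}+\dotsb$, and this must vanish. So $g$ is supported in the first $\nu'$ blocks and these $k_a$ are zero. By (S3), the part of $\vartheta_g$ supported in the first $\nu'$ blocks is therefore either zero or the theta function of $g$ for $\nu'$ blocks.

For $\nu'\ge\|d\|$ this gives the first claim. Let $w$ be nef with $\nu'$ blocks. Then $w$ lies in the closure of the cone $C$ for $\nu'$ blocks. So $[\vartheta_g]_w=\delta_{gw}$ by (S1). Since $E_w\ne0$, the second claim follows from \eqref{Ew}.
\end{proof}

\begin{proposition}\label{product}
Every product $\beta_{g'}\circ\beta_{g''}$ is a combination of the $\beta_g$ with coefficients in $\N[v^{\pm1}]$.
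\end{proposition}
\begin{proof}
Let $d'$ and $d''$ be the weights. Take $\nu=\nu'+\nu''$ with $\nu'\ge\|d'\|$ and $\nu''\ge\|d''\|$, and write $L=L'\oplus L''$ accordingly. Let $J$ consist of the $a$ for which $y_a$ lies in $L'$ or in $L''$. By \eqref{mu}, the $y_a\in L'$ are orthogonal to $L''$, and vice versa. By (S3) and \eqref{expand}, the theta functions of the diagram of $J$ have the coefficients
\[
[\vartheta^J_{(h',h'')}]_{(w',w'')}=[\vartheta_{h'}]_{w'}\,[\vartheta_{h''}]_{w''}.
\]

For $g\in\Theta_{d'+d''}$ write $\vartheta_g=\sum_hc^g_h\vartheta^J_h$. Then $c_h^g$ is a coefficient of the transport of $\vartheta_g$ along a path starting in $C$, computed in the diagram of $J$. This transport depends only on the coordinates $\mu_a$, $a\in J$, of the path. As the $\mu_a$ are independent, we may make all the other $\mu_a$ very negative along the path. Then, up to the order needed, the path meets no walls of the full diagram except those of $J$. Hence $c^g_h$ is a coefficient of some $(\vartheta_g)_x$, and lies in $\N[v^{\pm1}]$.

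In particular only polynomial $\vartheta_{h'}$ and $\vartheta_{h''}$ occur. Since $E_{w'}\circ E_{w''}=E_{(w',w'')}$, formula \eqref{Ew} gives $\beta_{g'}\circ\beta_{g''}=\sum_gc^g_{(g',g'')}\beta_g$.
\end{proof}

\section{Flag counts modulo $q$}

For $x\in\cC_d$ let $\varepsilon(x)\in\Q(v)$ be its value on the semisimple representation of dimension vector $d$. Every graded subspace of this representation is a subrepresentation. So $\varepsilon(u_w)$ is a product of Gaussian multinomial coefficients in $q$, and
\begin{equation}\label{eps}
\varepsilon(u_w)\in1+q\N[q],\qquad \varepsilon(xy)=\gamma_{d,e}\,\varepsilon(x)\,\varepsilon(y)\quad(x\in\cC_d,\ y\in\cC_e).
\end{equation}
Here $\gamma_{d,e}\in1+q\N[q]$ counts the points of a product of Grassmannians.

\begin{theorem}\label{main}
Let $Q$ be an acyclic quiver. Then $\cC$ has a homogeneous basis $\cB$ with the following properties.
\begin{enumerate}
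\item The structure constants of $\cB$ lie in $\N[q]$.
\item For every type $w$ there is a unique $b(w)\in\cB$ with
\[
u_w\in b(w)+q\sum_{b\in\cB}\N[q]\,b .
\]
\item If $w$ is nef, then $u_w=b(w)$. Two nef types give the same element of $\cB$ only if they agree after extension by zeros.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Ext^1(S_i,S_j)=0$ for $i\le j$. So Lemma \ref{sum} and \eqref{Ew} give
\[
x_1^{d_1}\cdots x_n^{d_n}=\Phi(\varepsilon)=\sum_{g\in\Theta_d}\varepsilon(\beta_g)\,\vartheta_g .
\]
By Lemma \ref{xi} and Proposition \ref{basis}, each $\varepsilon(\beta_g)$ is a non-zero element of $\N[v^{\pm1}]$. Multiply $\beta_g$ by the power of $v$ which turns this element into a polynomial with non-zero constant term. Call the result $b_g$, and let $\cB$ be the set of all $b_g$.

By \eqref{Ew} we have $u_w=\sum c_gb_g$ with $c_g\in\N[v^{\pm1}]$. Applying $\varepsilon$ yields
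\[
\sum_gc_g\,\varepsilon(b_g)\in1+q\N[q].
\]
No cancellation is possible in this sum, and every $\varepsilon(b_g)$ has a non-zero constant term. Hence all $c_g$ lie in $\N[q]$. Moreover exactly one of them has a non-zero constant term, and this term is $1$. This proves (2).

Each $b_g$ occurs in some $u_w$, so the same sum shows that $\varepsilon(b_g)\in\N[q]$. By \eqref{eps} we get $\varepsilon(bb')\in\N[q]$ for $b,b'\in\cB$. By Proposition \ref{product}, the coefficients of $bb'$ lie in $\N[v^{\pm1}]$. Applying $\varepsilon$ as before shows that they lie in $\N[q]$. This proves (1).

If $w$ is nef, then $u_w$ is a multiple of $b_w$ by Lemma \ref{stable}, and the factor is a power of $v$. By (2) it is $1$. This proves (3).
\end{proof}

\begin{corollary}\label{monoid}
The set $\cN(Q)$ of all $b(w)$ is a monoid under $b(w)*b(w')=b(ww')$, where $ww'$ is the concatenation. There is a surjective homomorphism of algebras
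\[
\Psi\colon\cC_0(Q)\to\Q\cN(Q),\qquad u_w\mapsto b(w).
\]
It is an isomorphism if and only if $\cN(Q)=\cB$.
\end{corollary}
\begin{proof}
By the theorem, $\mathcal L=\bigoplus_{b\in\cB}Ab$ is an $A$-algebra containing $\cC_A$. The induced homomorphism $\cC_0(Q)\to\mathcal L/q\mathcal L$ sends $u_w$ to the class of $b(w)$. These classes are closed under multiplication and belong to a basis. So the image is their monoid algebra. In degree $d$, both $\cC_0(Q)$ and $\mathcal L/q\mathcal L$ have dimension $\dim\cC_d$. This gives the last claim.
\end{proof}

\begin{example}
Let $Q$ have $m\ge3$ arrows from $2$ to $1$. Take $w=(m-1,1,1,2)$, of weight $(m,3)$. A flag of this type is a line in $M_2$ together with a hyperplane in $M_1$ containing its $m$ images. For general $M$, the variety $\Fl_w(M)$ is a determinantal plane curve of degree $m$, compare \cite[\S8]{F}. Over an algebraically closed field every $M$ has such a flag. So $w$ and $w'=(m,3)$ define the same element of the composition monoid, although $\Fl_{w'}(M)$ is a point.

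We have $\mu_1(w)=0$ and $\mu_2(w)=3-m$. So $w$ is nef, and so is the type $w'$ with one block. Therefore $b(w)\ne b(w')$.
\end{example}

\section{Dynkin case}

In this section $Q$ is Dynkin. Then $\cC$ is the whole generic Hall algebra \cite{Ri}, and evaluation at an isomorphism class $N$ is a linear form $\ev_N$ on it.

We need the valuative independence theorem of Cheung, Magee, Mandel and Muller \cite{CMMM}. At $v=1$ it implies the following. Let $p$ be a linear form on $L$. If $p\le0$ on all exponents of a linear combination of polynomial theta functions, then the same holds for each theta function occurring in it.

This remains true over $\Q(v)$. Otherwise, discard the theta functions which satisfy the condition, and rescale the remaining coefficients so that they are regular and not all zero at $v=1$. By positivity, specialisation does not change the exponents of a theta function, and we get a contradiction.

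\begin{lemma}\label{nonneg}
Let $k$ be a finite field and $v=\sqrt{|k|}$. Then $\beta_g(N)\ge0$ for all $g$ and all $k$-representations $N$.
\end{lemma}
\begin{proof}
The value is defined, because \eqref{Ew} is unitriangular for $w\in\Theta_d$. Order the indecomposables so that $\Hom(M_j,M_i)=0$ for $i<j$ and $\Ext^1(M_i,M_j)=0$ for $i\le j$. Let $M=M_s$ have dimension vector $d$, and put $\theta=\langle d,-\rangle-\langle-,d\rangle$. Call a linear form on $\cC_d$ semistable if it kills $u_w$ whenever some initial segment of $w$ has a weight $e$ with $\theta(e)>0$.

For a proper subrepresentation $U$ of $M$ we have $\Hom(M,U)=0=\Ext^1(U,M)$, and so $\theta(U)\le0$. Thus $\ev_M$ is semistable.

Let $N\not\cong M$ have dimension vector $d$. Write $N=N'\oplus N''$, where the summands of $N'$ have index greater than $s$ and those of $N''$ have index less than $s$. The characteristic function of $N$ is the product of those of $N'$ and $N''$. Moreover
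\[
\theta(N')\ge\dim\Hom(M,N)\ge\langle d,d\rangle=1 .
\]
So every semistable form kills this function. Hence every semistable form is a multiple of $\ev_M$.

By valuative independence, each theta function occurring in $\Phi(\ev_M)$ comes from a semistable form. Therefore $\Phi(\ev_M)=c\,\vartheta_h$ for a single $h$, and $c=E_h(M)\ge0$. By Lemma \ref{sum}, every $X_N$ is now a non-negative multiple of a product of theta functions. The coefficient of $\vartheta_g$ in $X_N$ is $\beta_g(N)$.
\end{proof}

\begin{theorem}
If $Q$ is Dynkin, then $\cN(Q)=\cB$ and $\Psi$ is an isomorphism. Moreover $b(w)=b(w')$ if and only if $\mathcal A_w=\mathcal A_{w'}$.
\end{theorem}
\begin{proof}
Let $x\mapsto\bar x$ be the involution of $\cC$ which inverts $v$ and fixes all $E_w$. It fixes the $\beta_g$, by (S1) and \eqref{Ew}. For an orbit $\cO_N\subset\Rep(d)$ and $x\in\cC_d$ put
\[
\pi_N(x)=\frac{\#\cO_N}{\#\Rep(d)}\,x(N)\in\Q(v).
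\]

Let $w$ be a type of weight $d$. Let $W\subset\Rep(d)$ be the linear space of representations preserving a fixed graded flag of type $w$, and let $D$ be the dimension of the variety of all such graded flags. Then $\chi(w,w)=D-\operatorname{codim}W$. Counting pairs of a representation and a flag gives
\begin{equation}\label{prob}
\pi_N(\bar u_w)=q^{-D}\varepsilon(u_w)\,\frac{\#(W\cap\cO_N)}{\#W}.
\end{equation}
Since $q^{-D}\varepsilon(u_w)=\overline{\varepsilon(u_w)}$, it follows that $\sum_N\pi_N(\bar x)=\overline{\varepsilon(x)}$ for all $x\in\cC_d$.

Let $b\in\cB$. At prime powers $q$ the numbers $\pi_N(\bar b)$ are non-negative, by Lemma \ref{nonneg}. Their sum $\overline{\varepsilon(b)}$ is bounded as $q\to\infty$. So every $\pi_N(\bar b)$ is regular at $v=\infty$.

For each $N$ there is a type $w_N$ with $\mathcal A_{w_N}=\overline{\cO_N}$, see \cite{Re1}. Then $\cO_N$ meets the corresponding space $W$ in a dense subset. By \eqref{prob}, the matrix $\pi_{N'}(\bar u_{w_N})$ is the identity at $v=\infty$. Hence $b$ is a combination of the $u_{w_N}$ with coefficients regular at $v=0$. Reducing modulo $v$ shows that $b=b(w_N)$ for some $N$. So $\cN(Q)=\cB$, and Corollary \ref{monoid} applies.

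Finally, by \cite[\S7]{W}, the elements $u_w$ and $u_{w'}$ agree in $\cC_0(Q)$ exactly when $\mathcal A_w=\mathcal A_{w'}$.
\end{proof}

\section{Further work}

For wild quivers we do not know whether $\cN(Q)=\cB$. By Corollary \ref{monoid}, equality would show that $\cC_0(Q)$ is a monoid algebra. Theorem \ref{main} settles the basis elements indexed by nef types. For any other $b\in\cB$, one has to find a flag type $w$ such that the coefficient of $b$ in $u_w$ has a non-zero constant term. We also do not know whether $b(w)$ determines $\mathcal A_w$ in general.

\end{document}
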